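\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\Cc{\mathfrak{C}_{\theta}}
\def\FS{\mathrm{Lag_{vc}}}
\def\Db{\mathbf{D}^b}
\def\coh{\operatorname{coh}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[Mirror symmetry for weighted projective planes via an explicit thimble]
{Mirror symmetry for weighted projective planes\\ via an explicit Lefschetz thimble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

Kontsevich's Homological Mirror Symmetry conjecture \cite{Ko}, in its form
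for Fano varieties, compares coherent sheaves on a variety with the Lagrangian
vanishing cycles of a mirror Landau--Ginzburg model. Seidel constructed the
category of vanishing cycles and verified the conjecture for the projective
plane \cite{Se1,Se2}. Auroux, Katzarkov and Orlov \cite{AKO} proved it for
weighted projective planes, and showed that noncommutative deformations of the
plane are mirror to non-exact symplectic forms and B-fields. This paper gives
a short proof of their theorem, including the deformations.

Fix positive integers $a_0,a_1,a_2$ with greatest common divisor $1$, and put
$\ell=a_0+a_1+a_2$. The index of a weight is always read modulo $3$. A
$3\times3$ matrix $\theta$ with entries in $\C^*$ defines a noncommutative
weighted projective plane $\PP_\theta$, whose coordinates $x_k$ have weights
$a_k$ and satisfy $\theta_{km}x_kx_m=\theta_{mk}x_mx_k$. Set
$$q(\theta)=\prod_k\,(\theta_{k,k+1}/\theta_{k+1,k})^{a_{k+2}}.$$
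The mirror is
$$X=\{z\in(\C^*)^3:\ z_0^{a_0}z_1^{a_1}z_2^{a_2}=1\},\qquad W=z_0+z_1+z_2.$$
It retracts onto the torus $T=X\cap\{|z_0|=|z_1|=|z_2|=1\}$, which we orient by
$d\arg z_0\wedge d\arg z_1$. Call a K\"ahler form on $X$ {\it admissible} if
its metric is complete and $|\nabla W|$ has a positive lower bound outside a
compact set. This is the condition used in \cite{AKO} to define parallel
transport.

\begin{theo}[Auroux--Katzarkov--Orlov]\label{thm:main}
Equip $X$ with an admissible K\"ahler form $\omega$ and a closed real $2$-form
$B$. If $q(\theta)=\exp(i[B+i\omega]\cdot[T])$, then there is an equivalence of
triangulated categories
$$\Db(\coh\PP_\theta)\simeq D(\FS(W)).$$
\end{theo}

The commutative plane corresponds to $\omega$ exact and $B=0$. Every $\theta$
corresponds to some pair $(\omega,B)$, see \S\ref{ss:thimbles}.

The proof rests on a closed formula. For one particular K\"ahler form, a
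Lefschetz thimble of $W$ is
\begin{equation}\label{eq:intro}
z_k=\rho\,a_k\,(t_k\cot t_k+it_k),\qquad \sum a_kt_k=0,\qquad
\sum a_kt_k\cot t_k\ge0,
\end{equation}
where $|t_k|<\pi$ and $\rho>0$ is fixed by the equation of $X$. The other
thimbles are its multiples by $\ell$-th roots of unity. Dividing the fiber
$W^{-1}(0)$ by these roots of unity gives a pair of pants, in which all the
vanishing cycles become a single immersed curve. The category can then be read
off, in the same way for all weights:

\begin{itemize}
\item the convexity of $\log(t/\sin t)$ shows that the curve has three double
points;
\item the curve bounds two triangles and no other polygon;
\item the Maslov indices are given by the arguments of two complex numbers.
\end{itemize}

In \cite{AKO} the fiber is instead presented as a branched cover of $\C^*$ of
degree $a_1+a_2$. One finds its monodromy, follows the branch points as the
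fiber degenerates, and decides sheet by sheet where the vanishing cycles meet.
The gradings come from an asymptotic calculation, with one consistency check
left to a computer. Formula (\ref{eq:intro}) replaces all of these steps.

Several other approaches treat the commutative case. Ueda and Yamazaki
\cite{UY} describe the vanishing cycles for $\PP^2$ and its toric quotients by
dimer models, after locating them by means of branch points. Futaki and Ueda
\cite{FU} start from a dimer model and build an abstract Lefschetz fibration.
Kerr \cite{Ke} handles all weighted projective spaces by induction on the
dimension, and he too divides by the roots of unity. Abouzaid \cite{Ab} and
Fang, Liu, Treumann and Zaslow \cite{FLTZ} use other models for the symplectic
side.

Closest to our argument is the work on the pair of pants. The immersed curve
with its two triangles is due to Seidel \cite{Se4}, and Sheridan \cite{Sh}
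generalized it to all dimensions. For unweighted projective spaces, Nohara and
Ueda \cite{NU} showed that the lifts of Sheridan's sphere are isomorphic to the
vanishing cycles in the Fukaya category. The contour $t\cot t+it$ is the
classical path of steepest descent in Hankel's integral for $1/\Gamma$. What
appears to be new is the thimble (\ref{eq:intro}) and the calculation based on
it. Two ideas are kept from \cite{AKO}: the use of the Koszul complex as a
bimodule, and the identification of the deformation parameter with an integral
over triangles capped by thimbles. We prove what we need of both. The results
that we quote are general facts about regular algebras, DG categories,
Lefschetz fibrations and Floer theory on surfaces.

Section \ref{sec:alg} identifies $\Db(\coh\PP_\theta)$ with the derived
category of a graded category $\Cc$. Section \ref{sec:fs} recalls the
definition of $\FS(W)$ and shows that the vanishing cycles of a single K\"ahler
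form suffice to compute it for all $(\omega,B)$. Section \ref{sec:mirror}
carries out the computation, and Section \ref{sec:rem} contains two remarks.

\section{Weighted projective planes}\label{sec:alg}

\subsection{Coherent sheaves on $\PP_\theta$}

Let $S$ be the graded algebra with generators $x_k$ of weight $a_k$ and
relations $\theta_{km}x_kx_m=\theta_{mk}x_mx_k$. By definition,
$\coh\PP_\theta$ is the category of finitely generated graded right $S$-modules
modulo the finite-dimensional ones, and $\O(n)$ is the image of $S(n)$. When
$S$ is commutative, this is the category of coherent sheaves on the stack
$\PP(a_0,a_1,a_2)$.

As a skew polynomial ring, $S$ is noetherian and Artin--Schelter regular of
dimension $3$, with Gorenstein parameter $\ell$. In particular, every finitely
generated graded module has a finite resolution by finitely generated free
ones. For such algebras Artin and Zhang \cite[Theorem 8.1]{AZ} extend Serre's
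computation of the cohomology of line bundles:
\begin{equation}\label{eq:serre}
\Ext^p(\O(m),\O(n))=\begin{cases}S_{n-m}&p=0,\\ (S_{m-n-\ell})^*&p=2,\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The Koszul complex and the derived category}

Let $\Lambda$ be the algebra with generators $y_0,y_1,y_2$ and relations
$\theta_{km}y_ky_m+\theta_{mk}y_my_k=0$ for all $k,m$. Give $y_k$ cohomological
degree $1$ and weight $a_k$, and write $\Lambda_w$ for the part of weight $w$.
The ordered monomials $y_I$, $I\subset\{0,1,2\}$, form a basis.

\begin{defi}
The graded category $\Cc$ has objects $0,\dots,\ell-1$ and morphisms
$\Hom(i,j)=\Lambda_{j-i}$. Composition is the product in $\Lambda$.
\end{defi}

This is the category of \cite{AKO}, with its objects numbered in the opposite
order. We write $D(\cdot)$ for the homotopy category of twisted complexes.

\begin{prop}\label{prop:B}
$D(\Cc)\simeq\Db(\coh\PP_\theta)$.
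\end{prop}

\begin{proof}
Consider the Koszul complex
$$K=\Hom_\C(\Lambda,S)=\bigoplus_w\Lambda_w^*\otimes S(-w),\qquad
(df)(\lambda)=(-1)^{\deg\lambda}\sum_kx_k\,f(y_k\lambda).$$
The two sets of relations give $d^2=0$. The algebra $\Lambda$ acts on the left
by $(\mu f)(\lambda)=f(\lambda\mu)$, and this action commutes with $d$ in the
graded sense.

The complex $K$ is a resolution of $\C$. Indeed, it is $\Z^3$-graded, and its
part of multidegree $\nu\ne0$ has a basis
$y_I^*\otimes(\text{monomial})$ indexed by the subsets $I$ of the support of
$\nu$. Fix $k$ in that support. This part of $K$ is the cone of an isomorphism
from the terms with $k\in I$ to those with $k\notin I$, so it is acyclic.

For $0\le j<\ell$, truncate $K(-j)$ to the subcomplex
$$E_j=\bigoplus_{n=j}^{\ell-1}\Lambda_{n-j}^*\otimes\O(-n).$$
These are the analogues of Beilinson's twisted differential forms \cite{Be}.
The action of $\Lambda$ defines a DG functor $j\mapsto E_j$ from $\Cc$ to
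complexes of sheaves. We claim that each map
$\Lambda_{j-i}\to\Hom^\bullet(E_i,E_j)$ is a quasi-isomorphism.

For $n<\ell$, the complex $\Hom^\bullet(\O(-n),E_j)$ is the part of $K$ of
weight $n-j$. It is $\C$ if $n=j$, and is acyclic otherwise. Filtering $E_i$ by
$n$, we see that the cohomology of $\Hom^\bullet(E_i,E_j)$ has the same
dimension as $\Lambda_{j-i}$. Now look at the component
$\Lambda_{j-i}^*\otimes\O(-j)\to\O(-j)$ of a morphism. For the action of $\mu$
this component is $\mu$. For a coboundary it is zero, because the entries of
$d$ have positive weight. So the map is injective on cohomology, which proves
the claim.

By (\ref{eq:serre}) there are no higher $\Ext$ groups among
$\O(1-\ell),\dots,\O$. Hence $\Hom^\bullet(E_i,E_j)$ computes morphisms in the
derived category, and $D(\Cc)$ is equivalent to the triangulated subcategory
generated by the $E_j$ \cite{BK}. The complex $E_j$ consists of one copy of
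$\O(-j)$ and of terms $\O(-n)$ with $j<n<\ell$. By descending induction, the
subcategory contains $\O(1-\ell),\dots,\O$. The twists of $K$ are exact in
$\coh\PP_\theta$, with end terms $\O(n-\ell)$ and $\O(n)$, so it contains every
$\O(n)$. By taking free resolutions, we see that it contains every object.
\end{proof}

In particular $D(\Cc)$ is already closed under direct summands, so it makes no
difference whether idempotents are split in the definition of $D(\cdot)$.

\section{The category of vanishing cycles}\label{sec:fs}

\subsection{Definition and conventions}\label{ss:def}

The critical points of $W$ are the $\ell$ points of $X$ proportional to
$(a_0,a_1,a_2)$, and they are non-degenerate. The critical values are
$\lambda_j=\zeta^{-j}\lambda_0$, where $\zeta=e^{2\pi i/\ell}$ and
$\lambda_0>0$. For $0\le j<\ell$, parallel transport along the segment
$\gamma_j=[0,\lambda_j]$ sweeps out a Lagrangian disc $D_j$, the {\it thimble}.
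Its boundary is the {\it vanishing cycle} $L_j$, a simple closed curve in the
open Riemann surface $\Sigma=W^{-1}(0)$. If necessary, a small Hamiltonian
perturbation puts these curves in general position.

The directed $A_\infty$-category $\FS(W)$ has objects $L_0,\dots,L_{\ell-1}$.
The space $\Hom(L_i,L_j)$ has basis $L_i\cap L_j$ if $i<j$, is spanned by a
strict identity if $i=j$, and is zero if $i>j$. To grade it, put
$$\Omega=d\log(z_0/z_1)\wedge d\log(z_1/z_2),$$
and define a $1$-form $\Omega_\Sigma$ on $\Sigma$ by
$\Omega=dW\wedge\Omega_\Sigma$. A {\it grading} of $L_j$ is an orientation
together with a continuous argument $\phi_j:L_j\to\R$ of $\Omega_\Sigma$ on the
positive tangent vectors. For $i<j$, a point $p\in L_i\cap L_j$ has degree
$\lceil(\phi_j(p)-\phi_i(p))/\pi\rceil$.

Put $\kappa=i(B+i\omega)$. Each $L_j$ carries the spin structure that extends
to $D_j$, and a flat line bundle with holonomy
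$\exp(-i\int_{D_j}B)=\exp(-\int_{D_j}\kappa)$. We fix identifications of the
fibers at the intersection points. The operations $m_d$ count holomorphic
polygons $u$ in $\Sigma$ with the weight
\begin{equation}\label{eq:weight}
\pm\operatorname{hol}(\partial u)\,\exp\Bigl(\int_u\kappa\Bigr).
\end{equation}

We use three standard facts about Floer theory on a surface, which also
underlie \cite{AKO}. See \cite[Chapter II]{Se3}, and \cite[\S4]{UY} for this
form of Seidel's sign rule.

\begin{itemize}
\item[(F1)] The polygons counted by $m_d$ are the orientation-preserving
immersed discs with convex corners whose sides lie, in counterclockwise order,
on $L_{j_0},\dots,L_{j_d}$ with $j_0<\dots<j_d$. The output is the corner
between the last side and the first.

\item[(F2)] Mark a generic point on each $L_j$, to account for the spin
structure. A polygon whose inputs have degree $1$ has sign $(-1)^{r+s}$. Here
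$r$ counts the sides, other than the first, that run against the orientation of
their curve, and $s$ counts the marked points on the boundary.

\item[(F3)] For graded curves with rank one local systems, and polygons weighted
by holonomy and $e^{-\mathrm{area}}$, the directed category is unchanged up to
quasi-isomorphism when a curve is moved by a compactly supported Hamiltonian
isotopy.
\end{itemize}

In \cite{Se3} the curves are exact, which excludes bubbling and makes all counts
finite. Here both properties hold because any two of the $L_j$ are linearly
independent in $H_1(\Sigma)$, by Lemma \ref{l:cycle}. Indeed, this gives
$\pi_2(\Sigma,L_j)=0$. Moreover, in a hyperbolic metric with funnel ends, the
$L_j$ are homotopic to distinct closed geodesics. Lifts of two such geodesics
stay within a given distance of each other only for a bounded time, while
geodesic polygons with a given number of sides are uniformly thin. So a polygon
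with sides on distinct $L_j$ winds only a bounded number of times along each
side, and there are finitely many homotopy classes of them.

\subsection{Changing the symplectic form}

Since $\Sigma$ is an open surface, $\kappa|_\Sigma=d\beta$ for some complex
$1$-form $\beta$. Multiply parallel transport along each $L_j$ by
$\exp\int\beta$. This gives a local system with monodromy
\begin{equation}\label{eq:mono}
\mu_j=\exp\Bigl(\int_{L_j}\beta-\int_{D_j}\kappa\Bigr).
\end{equation}
By Stokes' theorem, the weight (\ref{eq:weight}) is the sign times the holonomy
of these local systems along $\partial u$. We call this {\it counting by
holonomy}. It makes no reference to areas.

\begin{lemma}\label{l:change}
Up to quasi-isomorphism, the category $\FS(W)$ for $(\omega,B)$ can be computed
by taking the thimbles and vanishing cycles of any other admissible form,
defining $\mu_j$ by (\ref{eq:mono}) with the original $\kappa$ and $\beta$, and
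counting by holonomy.
\end{lemma}

\begin{proof}
By Picard--Lefschetz theory, the smooth isotopy class of $L_j$ and the class of
$D_j$ in $H_2(X,\Sigma)$ depend, up to orientation, only on $W$ and $\gamma_j$.
(Near the critical point the cycle is a core of the Milnor annulus, and $W$ is a
trivial fibration over the rest of $\gamma_j$.) The number (\ref{eq:mono})
depends only on the class of $D_j$. It remains to show that the count by
holonomy, with fixed monodromies, is invariant under smooth isotopies.

Write $\omega|_\Sigma=d\eta$. Hamiltonian isotopies preserve $\int_{L_j}\eta$,
so for them the invariance follows from (F3) and Stokes' theorem. A generic
smooth isotopy, moving one curve at a time, leaves general position at only
finitely many instants. Between these instants the polygons and their count do
not change. Across one of them, the new curve is the graph of an arbitrarily
small $1$-form on the old curve. Add a small $1$-form, supported away from the
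other curves, to make it exact. This does not affect the polygons, and the move
is now Hamiltonian.
\end{proof}

The idea of dispensing with areas in this way is familiar; compare \cite{AB}.

\subsection{Reduction of Theorem \ref{thm:main}}

By Proposition \ref{prop:B}, Theorem \ref{thm:main} follows from the next
statement, which we prove in Section \ref{sec:mirror}.

\begin{theo}\label{thm:A}
If $q(\theta)=\exp\int_T\kappa$, then for suitable gradings $\FS(W)$ is
quasi-isomorphic to $\Cc$, with $L_j$ corresponding to $j$.
\end{theo}

\section{The mirror of a weighted projective plane}\label{sec:mirror}

\subsection{The thimbles}\label{ss:thimbles}

We apply Lemma \ref{l:change} with the flat K\"ahler form
$$\omega_0=\sum_ka_k\,d\log|z_k|\wedge d\arg z_k.$$
It is admissible. Indeed, $|\nabla W|$ is comparable to the distance from $z$
to the line $\C\cdot(a_0,a_1,a_2)$, and a small closed neighborhood of this line
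meets $X$ in a compact set. The same argument applies to
$N\omega_0+s\Re(d\log z_0\wedge d\log\bar z_1)$ for $s\in\R$ and $N\gg0$.
Together with multiples $B$ of $d\arg z_0\wedge d\arg z_1$, these forms realize
every value of $q(\theta)$.

From now on $D_j$ and $L_j$ refer to $\omega_0$. Let $\A$ be their directed
category, counted by holonomy with the monodromies (\ref{eq:mono}).

For $|s|<\pi$, put
$$g(s)=\log\frac{s}{\sin s},\qquad h(s)=e^{g(s)+is}=s\cot s+is.$$
The function $g$ is smooth and even. It is strictly convex, because
$g''(s)=\sin^{-2}s-s^{-2}>0$. Let $V=\{t\in\R^3:\sum a_kt_k=0\}$, oriented by
$dt_0\wedge dt_1$, and let $U=V\cap(-\pi,\pi)^3$. Define
$$\Phi:U\to X,\qquad
\Phi(t)=\rho(t)\,\bigl(a_0h(t_0),\,a_1h(t_1),\,a_2h(t_2)\bigr),$$
where $\rho(t)=\prod|a_kh(t_k)|^{-a_k/\ell}$. This is an embedding, since
$\arg z_k=t_k$, and it satisfies $\Phi(-t)=\overline{\Phi(t)}$. The imaginary
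parts cancel in $W$, so that
$$W\circ\Phi=\rho F,\qquad F(t)=\sum a_kt_k\cot t_k.$$
The even function $s\cot s$ has negative derivative on $(0,\pi)$, where it falls
from $1$ to $-\infty$. Hence $Q=\{F\ge0\}$ is a smooth compact disc, star-shaped
about $0$, and $F$ has negative radial derivative on $\partial Q$.

\begin{lemma}\label{l:thimble}
$D_j=\zeta^{-j}\Phi(Q)$ and $L_j=\zeta^{-j}\Phi(\partial Q)$.
\end{lemma}

\begin{proof}
The surface $\Phi(U)$ is Lagrangian, because
$$\Phi^*\omega_0=\sum a_k\bigl(d\log\rho+g'(t_k)\,dt_k\bigr)\wedge dt_k
=d\log\rho\wedge\sum a_k\,dt_k=0.$$
Since $\Im W$ vanishes on it, the Hamiltonian vector field of $\Im W$ is tangent
to it. Up to sign this field is $\nabla\Re W$, whose flow lines are those of
parallel transport in the real direction. The upward flow preserves the compact
disc $\Phi(Q)$, and the only critical point of $W$ in this disc is $\Phi(0)$,
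with value $\lambda_0$. So every point of the disc flows to $\Phi(0)$. The
circle $\Phi(\partial Q)\subset\Sigma$ therefore lies in $L_0$, hence equals it,
and $\Phi(Q)=D_0$. Finally, multiplication by $\zeta^{-j}$ preserves $\omega_0$
and multiplies $W$ by $\zeta^{-j}$.
\end{proof}

We orient $D_j$ and $L_j$ by these parametrizations, and read the subscript $j$
modulo $\ell$ when convenient. All our constructions are compatible with cyclic
relabeling of the coordinates and weights, so it is enough to do each
calculation for $k=0$.

\subsection{The intersection points}\label{ss:points}

Projectivization makes $\Sigma$ an unramified cover, with group
$\langle\zeta\rangle$, of the pair of pants
$$P=\{[z_0:z_1:z_2]:\ z_0+z_1+z_2=0,\ z_0z_1z_2\ne0\}.$$
The $L_j$ are the $\ell$ lifts of the immersed curve
$$\iota:\partial Q\to P,\qquad \iota(t)=[a_0h(t_0):a_1h(t_1):a_2h(t_2)].$$
Let $e_0,e_1,e_2$ be the standard basis of $\R^3$, and put
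$$\alpha_k=\pi a_k/\ell,\qquad v_k=\pi e_k-\alpha_k(1,1,1)\in U.$$
The six points $\pm v_k$ lie on $\partial Q$, since
$F(v_k)=(\ell\alpha_k-\pi a_k)\cot\alpha_k=0$. From $h(-s)=e^{-2is}h(s)$ we get
$\Phi(-v_k)=\zeta^{a_k}\Phi(v_k)$. Thus $p_k=\iota(v_k)=\iota(-v_k)$ is a double
point of $\iota$, and its lifts are
$$p_{k,j}=\zeta^{-j}\Phi(v_k)=\zeta^{-j-a_k}\Phi(-v_k)\ \in\ L_j\cap L_{j+a_k}.$$

\begin{lemma}\label{l:points}
The point $\iota(t)$ is real exactly when $t=\pm v_k$ for some $k$. The only
pairs of points identified by $\iota$ are the three pairs $\{v_k,-v_k\}$, and
the crossings are transverse. Consequently the vanishing cycles are in general
position, and meet exactly at the $3\ell$ points $p_{k,j}$.
\end{lemma}

\begin{proof}
The point $\iota(t)$ is real when the $t_k$ are congruent modulo $\pi$. They are
not all equal, as $t\ne0$. So this happens when they take two values differing
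by $\pi$, which for $t\in V$ means $t=\pm v_k$.

Suppose $\iota(t')=\iota(t)$ with $t'\ne t$, so that $h(t'_k)=\nu h(t_k)$ for
some $\nu\in\C^*$ and all $k$. The three differences $t'_k-t_k$ lie in
$(-2\pi,2\pi)$ and are congruent modulo $2\pi$. Hence none of them is zero, and
two of them have the same value $\delta$. The two corresponding coordinates of
$t$ both solve
$$g(s+\delta)-g(s)=\log|\nu|.$$
By strict convexity they are equal. So two coordinates of $\Phi(t)$ have the
same argument, and the third is minus their sum. Thus $\iota(t)$ is real, and
$t,t'$ are among the six points $\pm v_k$. The points $p_0,p_1,p_2$ are
distinct, because at $p_k$ it is $z_k$ whose sign differs from the other two.
Therefore $t'=-t$.

At any point of $U$ with $t_1=t_2$, the vector $\tau=(0,a_2,-a_1)$ satisfies
$dF(\tau)=0$ and
\begin{equation}\label{eq:tau}
d\log(z_1/z_2)(\tau)=(a_1+a_2)\,\bigl(g'(t_1)+i\bigr).
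\end{equation}
So in the coordinate $\log(z_1/z_2)$, the two branches through $p_0$ have
directions $i\mp g'(\alpha_0)$. They are transverse because $g'(\alpha_0)>0$.
\end{proof}

\subsection{The polygons}\label{ss:polygons}

The real locus cuts $P$ into two half-planes
$P^\pm=\{\pm\Im(z_k/z_{k+1})>0\}$. These do not depend on $k$, since
$\sum z_k=0$. The basis $(v_0,v_1)$ of $V$ is positive and $v_0+v_1+v_2=0$, so
the six special points occur along $\partial Q$ in the order
$$v_0,\ -v_2,\ v_1,\ -v_0,\ v_2,\ -v_1.$$
Just after $v_0$, the difference $t_1-t_2$ is small and positive. By Lemma
\ref{l:points}, the three open arcs from $v_k$ to $-v_{k-1}$ therefore map to
disjoint embedded arcs in $P^+$, running from $p_k$ to $p_{k-1}$. They bound a
triangle $\Delta^+$. The other three arcs, from $-v_k$ to $v_{k-1}$, bound the
complex conjugate triangle $\Delta^-$. The corners are convex, because each
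triangle stays on one side of the real locus.

In the coordinate $z_0/z_1$ the punctures are $-1,0,\infty$, and
$p_0<-1<p_1<0<p_2$. Hence the counterclockwise order of the corners is
$p_0,p_1,p_2$ for $\Delta^+$ and $p_0,p_2,p_1$ for $\Delta^-$. It follows that
\begin{equation}\label{eq:bdry}
\text{$\partial\Delta^+$ runs against $\iota$, and $\partial\Delta^-$ runs along
$\iota$.}
\end{equation}
In both cases the boundary reaches $p_k$ on the branch through $v_k$, and leaves
on the branch through $-v_k$. So the boundary of a lifted triangle passes from
$L_j$ to $L_{j+a_k}$ at a corner $p_{k,j}$.

\begin{lemma}\label{l:polygons}
The polygons counted in $\A$ are the $2\ell$ lifts of $\Delta^+$ and $\Delta^-$.
There is one for each triple $(j,k,m)$ with $k\ne m$ and
$0\le j<\ell-a_k-a_m$. Its inputs are $p_{k,j}$ followed by $p_{m,j+a_k}$, and
its output is $p_{n,j+a_k+a_m}$, where $n$ is the third index. It lifts
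$\Delta^\pm$ if $m=k\pm1$. In particular $m_d=0$ for $d\ne2$.
\end{lemma}

\begin{proof}
Project an immersed polygon to $P$. The number of preimages of a point is
locally constant off the curve $\iota$, and it is zero near the punctures. The
complement of $\Delta^+\cup\Delta^-$ consists of three once-punctured discs, so
the polygon avoids it. The interior of the polygon has open connected image, and
so maps into the interior of one triangle. This map is a proper local
homeomorphism onto a disc, hence a homeomorphism. Thus the polygon is a lift of
$\Delta^\pm$.

Going once around a lift, the label of the side increases by $a_0$, $a_1$ and
$a_2$ in some order, so by $\ell$ in total. If labels are taken in $[0,\ell)$,
they therefore drop at exactly one corner. By (F1) the lift is counted exactly
once, with that corner as output. The list follows, since each $p_{k,j}$ is a
corner of exactly one lift of each triangle.
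\end{proof}

Let $\mathcal T^\pm$ be the set of lifts of $\Delta^\pm$. By (\ref{eq:bdry}),
the chain
$$Z=\sum_jD_j+\sum_{\Delta\in\mathcal T^+}\Delta
-\sum_{\Delta\in\mathcal T^-}\Delta$$
is a cycle.

\begin{lemma}\label{l:cycle}
We have $[Z]=[T]$ in $H_2(X)$. Any two of the $L_j$ are linearly independent in
$H_1(\Sigma)$.
\end{lemma}

\begin{proof}
We compute the degree on $Z$ of the retraction $X\to T$,
$z\mapsto(z_k/|z_k|)$. On the preimage of $(1,1,1)$ we have $W>0$. So this
preimage meets $Z$ only in $D_0$, and there only at $\Phi(0)$. Near that point
the retraction is $t\mapsto(e^{it_k})$, which preserves orientation. The degree
is therefore $1$.

The thimbles form a basis of $H_2(X,\Sigma)$, and we have just seen that the
image of $H_2(X)$ is spanned by $\sum[D_j]$. So the only relation among the
$[L_j]$ is $\sum[L_j]=0$, which involves $\ell\ge3$ of them.
\end{proof}

\subsection{The gradings}\label{ss:degrees}

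\begin{lemma}\label{l:degrees}
The oriented curves $L_j$, $0\le j<\ell$, can be graded so that $p_{k,j}$ has
degree $1$ if $j+a_k<\ell$, and degree $2$ otherwise.
\end{lemma}

\begin{proof}
The function $-\Phi^*\Omega(v_0,v_1)$ has no zeros on $Q$, as $\Phi$ is
Lagrangian, and it equals $\pi^2$ at the origin. Let $\phi:Q\to\R$ be its
continuous argument with $\phi(0)=0$. Complex conjugation gives
$\phi(-t)=-\phi(t)$. The form $\Omega$ is invariant under $\zeta$, and $dW$
takes outward vectors of $D_j$ to negative multiples of $\zeta^{-j}$. Hence
$$\phi_j\bigl(\zeta^{-j}\Phi(t)\bigr)=\phi(t)+2\pi j/\ell$$
is a grading of $L_j$.

We compute $\phi(v_0)$ along the segment from $0$ to $v_0$. There $t_1=t_2$, so
$z_1/z_2$ is constant and
$$\Phi^*\Omega(v_0,\tau)=A\,A',\qquad A=d\log(z_0/z_1)(v_0),\qquad
A'=d\log(z_1/z_2)(\tau).$$
Both factors stay in the upper half-plane, since $\Im A=\pi$ and
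$\Im A'=a_1+a_2$, and both are purely imaginary at the origin. So
$\phi=\arg A+\arg A'-\pi$ on the segment, with arguments in $(0,\pi)$.

On the segment $W=z_1\,(z_0/z_1+\mathrm{const})$. At the end point $W$ vanishes,
so $dW(v_0)=z_0A$ there. This number is real and $\arg z_0=\pi-\alpha_0$, which
forces $\arg A=\alpha_0$. By (\ref{eq:tau}) with $t_1=-\alpha_0$, we also have
$\pi/2<\arg A'<\pi$. We conclude that
$$\phi(v_k)=\alpha_k-\epsilon_k\qquad\text{with}\quad 0<\epsilon_k<\pi/2.$$

If $j+a_k<\ell$, then at $p_{k,j}$ we have
$\phi_{j+a_k}-\phi_j=2\alpha_k-2\phi(v_k)=2\epsilon_k\in(0,\pi)$, and the degree
is $1$. Otherwise $p_{k,j}$ is a morphism from $L_{j+a_k-\ell}$ to $L_j$. Then
$\phi_j-\phi_{j+a_k-\ell}=2\pi-2\epsilon_k\in(\pi,2\pi)$, and the degree is $2$.
\end{proof}

\subsection{The structure constants}\label{ss:constants}

Match $p_{k,j}$ with $y_k\in\Hom(j,j+a_k)$ if $j+a_k<\ell$, and with
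$y_{k+1}y_{k+2}\in\Hom(j+a_k-\ell,j)$ otherwise. By Lemmas \ref{l:points} and
\ref{l:degrees}, this identifies the graded morphism spaces of $\A$ and $\Cc$.
By Lemma \ref{l:polygons}, $\A$ is an ordinary graded category, and the two
categories have the same non-zero products of basis elements: the triangle
$(j,k,m)$ corresponds to the product $y_my_k$ with source $j$. Each category is
thus described by one non-zero structure constant $C(\Delta)$ for each triangle.
Following \cite{AKO}, consider the ratio
$$R=\prod_{\Delta\in\mathcal T^+}C(\Delta)\Big/
\prod_{\Delta\in\mathcal T^-}C(\Delta).$$

\begin{lemma}\label{l:rescale}
Two categories of this form with the same ratio $R$ are isomorphic.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the triangles and whose edges are the points
$p_{k,j}$. Each edge joins a triangle in $\mathcal T^+$ to one in
$\mathcal T^-$. The union of the $L_j$ is connected, because the $a_k$ generate
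$\Z/\ell$. It is covered by the sides of the triangles, so the graph is
connected too.

Rescaling a basis element multiplies the constants at the two ends of its edge
by the same arbitrary factor, and so preserves $R$. Choose a rooted spanning
tree. Working from the leaves to the root, rescale its edges so that the
constants of the two categories agree at every vertex other than the root. They
then agree at the root as well, because the ratios are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In $\Cc$, the products $y_{k+1}y_k$ and $y_ky_{k+1}$ occur for the same
$a_{k+2}$ sources $j$. Their quotient is $-\theta_{k,k+1}/\theta_{k+1,k}$. Hence
$R=(-1)^\ell q(\theta)$.

In $\A$, the number $r$ in (F2) is $0$ or $2$ for every triangle, by
(\ref{eq:bdry}). Each of the $\ell$ marked points lies on exactly one triangle.
So the signs contribute $(-1)^\ell$ to $R$. The identification of fibers at each
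corner occurs once in the numerator and once in the denominator, and cancels.
What remains, again by (\ref{eq:bdry}), is the holonomy along $-\sum L_j$. By
(\ref{eq:mono}), Stokes' theorem and Lemma \ref{l:cycle},
$$R=(-1)^\ell\prod_j\mu_j^{-1}=(-1)^\ell\exp\int_Z\kappa
=(-1)^\ell\exp\int_T\kappa.$$
The two ratios are equal by hypothesis. So $\A\cong\Cc$ by Lemma
\ref{l:rescale}, and $\A$ is quasi-isomorphic to $\FS(W)$ by Lemma
\ref{l:change}. This proves Theorem \ref{thm:A}, and with it Theorem
\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection{Where the formula comes from}
On the universal cover of $X$ we have $\sum a_k\log z_k=0$, so that
$W=\sum(z_k-a_k\log z_k)$ is a sum of functions of one variable. The curve
$a_kh$ is the path of steepest descent of the $k$-th summand through its saddle
point $a_k$. On the product of these three curves we impose the argument of the
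equation of $X$, and then rescale to satisfy its modulus. The rescaling keeps
$W$ real, and the coefficients $a_k$ in $\omega_0$ are chosen so that the result
is Lagrangian.

\subsection{Higher dimensions}
Lemma \ref{l:thimble} and its proof hold for any number of weights. So does the
convexity argument in Lemma \ref{l:points}: the differences $t'_k-t_k$ take at
most two values, and each value determines $t_k$. The double points therefore
come from the vectors
$\sum_{k\in I}\bigl(\pi e_k-\alpha_k(1,\dots,1)\bigr)$, where $I$ is a proper
non-empty set of indices. This agrees with the exterior algebra found in
\cite[\S6.1]{AKO} and \cite{Ke}. The count of polygons in \S\ref{ss:polygons} is
special to surfaces, and we make no claim about products in higher dimensions.

\end{document}
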